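\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A frequency-independent boundary element method\\ for scattering by non-trapping polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

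\begin{document}
\maketitle

\begin{abstract}
We analyse a hybrid numerical-asymptotic (HNA) boundary element method for sound-soft scattering by an arbitrary non-trapping polygon, possibly in the presence of further Lipschitz obstacles. The polygon may be non-convex and may have many components. Once explicit terms are subtracted, the Neumann trace on it is a finite sum of known phase factors with piecewise analytic envelopes. This leads to a least-squares scheme with a wavenumber-explicit error bound for every number $N$ of degrees of freedom. If the polygon is the only scatterer, the normalised error is at most $Ce^{-c\sqrt N}$, with $C$ and $c$ independent of the frequency. We also prove the non-trapping resolvent estimate with no restriction on collinear vertices, and show that finitely many phases need not suffice for a trapping polygon.

\medskip\noindent\emph{Keywords:} Helmholtz equation, high frequency, multiple scattering, polygonal billiards, HNA method, resolvent estimates.
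\end{abstract}

\section{Introduction}

A piecewise polynomial boundary element method for the two-dimensional Helmholtz equation needs a number of degrees of freedom (DOFs) at least proportional to the wavenumber $k$. Hybrid numerical-asymptotic (HNA) methods build the phases of the solution into the approximation space and approximate only the envelopes; see Chandler-Wilde et al.\ (2012) for a survey. To justify such a method one must show that no phase is missing and that the envelopes do not oscillate.

For a convex polygon this was done by Chandler-Wilde \& Langdon (2007), and Hewett et al.\ (2013) showed that $O(\log^2k)$ DOFs maintain a given accuracy. Hewett et al.\ (2015) treat collinear screens. Chandler-Wilde et al.\ (2015) cover a class of non-convex polygons with right-angled re-entrant corners and a visibility condition, and Hewett (2015) handles the shadow boundaries of that class by mesh grading. For several smooth convex obstacles, Ecevit \& Reitich (2009) analyse the terms of a multiple scattering series. We know of no HNA error estimate for general non-convex polygons, or even for two large triangles.

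Our starting point is Gibbs et al.\ (2019), who couple an HNA space on one convex polygon to a standard space on the remaining obstacles. Their main error estimate (\S5 of that paper) assumes a separation condition and algebraic growth of the field. It holds for $N\ge N_0(k)$ and contains a stability constant $C_q(k)$. Both are unknown, except under a smallness condition which, for a fixed geometry, fails at high frequency.

In this paper the convex polygon is replaced by any non-trapping polygon, with any number of components. The HNA space has dimension $O(p^2)$, where $p$ is the polynomial degree. We use least squares in place of the standard Galerkin equations, so there is no threshold $N_0(k)$, and the stability constant is the condition number of the integral operator. Neither the separation condition nor the growth assumption is needed. When the whole scatterer is a non-trapping polygon, we prove that for each $\eps\in(0,1/4]$
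\begin{equation}\label{eq:headline}
k^{-1}\Big\|\frac{\partial u}{\partial n}-\phi_N^*\Big\|_{L^2}\le C_\eps\,k^{-1/4+\eps}e^{-c\eps\sqrt N},\qquad k\ge k_0,
\end{equation}
where $\phi_N^*$ is the computed Neumann trace. The DOFs needed for a given accuracy therefore do not grow with $k$ at all.

The proof needs the non-trapping resolvent estimate. Baskin \& Wunsch (2013) proved this when no three vertices are collinear and all trajectories that are locally limits of vertex-free ones escape. They raise the question of whether the vertex-free trajectories alone need be considered. We show that this is so for the Dirichlet problem at real $k$. We do not recover their resonance-free region.

Several ideas are borrowed. The half-plane representation is from Chandler-Wilde \& Langdon (2007), the use of an interaction operator from Gibbs et al.\ (2019), and grading towards shadow boundaries from Hewett (2015). Unfolding billiard trajectories is classical, and our integrals along slits are related to the boundary diffraction wave of Rubinowicz (1917). The resolvent proof follows the defect measure scheme of Burq (2002). Its use of flat strips is in the spirit of Burq \& Zworski (2005) and Hassell et al.\ (2009).

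\subsection{Outline of the paper}

In \S\ref{s:problem} we state the problem. In \S\ref{s:rep} we represent the Neumann trace, estimate the error of geometrical optics, and bound the envelopes in the complex plane (Theorem~\ref{th:env}). The approximation space is constructed in \S\ref{s:space}. The main results, Theorems~\ref{th:main} and~\ref{th:uniform}, are in \S\ref{s:method}. In \S\ref{s:trap} we show that the non-trapping hypothesis cannot simply be dropped. The resolvent estimate is proved in the appendix.

\section{Problem statement}\label{s:problem}

Let $\Omega\subset\R^2$ be a polygon, that is, a bounded Lipschitz open set whose boundary $\Gamma$ consists of finitely many segments. Let $\omega$ be a bounded Lipschitz open set, possibly empty, with boundary $\gamma$ and with $\overline\omega\cap\overline\Omega=\emptyset$. We assume that $D_\Omega:=\R^2\setminus\overline\Omega$ and $D:=D_\Omega\setminus\overline\omega$ are connected, and fix a ball $B_{R_0}\supset\overline\Omega\cup\overline\omega$ centred at the origin. The unit normal $n$ points into $D$.

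Given $u^i(x)=e^{ikx\cdot d}$ with $|d|=1$, we seek $u=u^i+u^s$ such that
\[
(\Delta+k^2)u=0\ \text{ in }D,\qquad u=0\ \text{ on }\partial D=\Gamma\cup\gamma,
\]
and $u^s$ is outgoing, meaning that it satisfies the Sommerfeld condition. Write $\phi:=\partial u/\partial n\in L^2(\partial D)$ and $\Phi(x,y):=\frac i4H_0^{(1)}(k|x-y|)$. Extend $u$ by zero into the obstacles. Then
\begin{equation}\label{eq:green}
u(x)=u^i(x)-\int_{\partial D}\Phi(x,y)\phi(y)\,ds(y),\qquad x\in\R^2,
\end{equation}
so that $(\Delta+k^2)u=\phi\,ds$. Moreover
\[
\cA\phi=f,\qquad \cA:=\tfrac12\mathcal I+\mathcal D_k'-ik\mathcal S_k,\qquad f:=\partial_nu^i-iku^i,
\]
where $\mathcal S_k$ and $\mathcal D_k'$ are the single-layer and adjoint double-layer operators. The operator $\cA$ is invertible on $L^2(\partial D)$ (Chandler-Wilde et al., 2012, Theorem 2.27). For a fixed geometry and $k\ge k_0>0$, we have $\|\cA\|\le Ck^{1/2}$ (Chandler-Wilde et al., 2009), and the potential in \eqref{eq:green} is bounded from $L^2(\partial D)$ to $L^\infty(D)$ uniformly in $k$ (Gibbs et al., 2019, \S3.2).

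Throughout, $k\ge k_0$, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\Omega$, $R_0$, $k_0$ and the mesh grading parameter. No constant depends on $d$. We put
\[
\cM(u):=\|u\|_{L^\infty(D)}+\|\phi\|_{L^1(\partial D)}\ge1,\qquad \rho:=\min\{1,\dist(\Gamma,\gamma)\},
\]
with $\rho=1$ if $\omega$ is empty.

\subsection{Geometric assumptions}

A \emph{trajectory} is a billiard path in $\overline{D_\Omega}$. It reflects at interior points of the sides of $\Omega$, stops if it meets a vertex, and ignores $\omega$. Its \emph{itinerary} is the list of sides at which it reflects.

\begin{definition}[Non-trapping polygon]
The polygon $\Omega$ is non-trapping if there is an $n_*$ such that no trajectory has more than $n_*$ reflections.
\end{definition}

A corner of angle $\alpha$ allows at most $\lceil\pi/\alpha\rceil$ consecutive reflections. The definition is therefore equivalent to the usual requirement that vertex-free trajectories leave each ball within a uniform time. Vertices may be collinear. Except in \S\ref{s:trap} we assume that $\Omega$ is non-trapping. The union $\Omega\cup\omega$ may be trapping.

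If a trajectory has successive reflections $\varrho_1,\varrho_2,\dots$ in the lines containing the sides it meets, then $g_l:=\varrho_1\circ\dots\circ\varrho_l$ maps the leg after the $l$th reflection onto the straight continuation of the initial leg. This is \emph{unfolding}; we set $g_0=\mathrm{id}$. All the $g_l$ lie in a finite set $\cR$ of isometries, which we take to be closed under inversion. We write $g'$ for the linear part of $g$.

The \emph{geometrical optics term} $\Psi$ is defined almost everywhere on $\Gamma$ as follows. Each trajectory that comes from infinity in direction $d$, and arrives at $x\in\Gamma$ after $l$ earlier reflections, contributes $2(-1)^l\partial_n(u^i\circ g_l)(x)$ to $\Psi(x)$.

\section{Representation and regularity of the solution on $\Gamma$}\label{s:rep}

\subsection{A representation formula for the Neumann trace}

We use the standard bound
\begin{equation}\label{eq:hankel}
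|e^{-iz}H_1^{(1)}(z)|\le C(|z|^{-1}+|z|^{-1/2}),\qquad \re z>0.
\end{equation}
Let $\Omega_P\in(0,2\pi)$ be the angle of $D_\Omega$ at the vertex $P$. Fix $\delta\in(0,1/2)$ with $1-\delta\le\pi/\Omega_P$ for all $P$, and put $\kappa:=k+1/\rho$.

\begin{lemma}\label{le:basic}
(i) For each vertex $P$,
\[
|u(x)|\lesssim\cM(u)\min\{1,(\kappa|x-P|)^{1-\delta}\},
\]
and for fixed $k$ we have $\nabla u=O(|x-P|^{-\delta})$ as $x\to P$.

(ii) If $z$ is at distance $h>0$ from a line $\ell$ with unit normal $\nu$, then
\[
\int_\ell|\partial_{\nu(y)}\Phi(y,z)|\,ds(y)\le C(1+(kh)^{1/2}).
\]
\end{lemma}

\begin{proof}
(i) Take $r_*=c/\kappa$ with $c\le1$ small. In the sector of radius $r_*$ at $P$,
\[
u=\sum_{j\ge1}c_j\frac{J_{\lambda_j}(kr)}{J_{\lambda_j}(kr_*)}\sin\lambda_j\theta,\qquad \lambda_j=j\pi/\Omega_P,\quad |c_j|\le2\cM(u).
\]
Since $kr_*\le1$, the quotient is at most $2(r/r_*)^{\lambda_j}$. Summing for $r\le r_*/2$ bounds $u$, and termwise differentiation bounds $\nabla u$.

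(ii) By \eqref{eq:hankel} the integrand is at most $Ch(|y-z|^{-2}+k^{1/2}|y-z|^{-3/2})$.
\end{proof}

Fix a side $\Gamma_j$. Choose coordinates in which it consists of the points $x(s)=(s,0)$, $0<s<L$, and $n=(0,1)$. Whenever a trajectory leaving $\Gamma_j$ into the upper half-plane ends at a vertex $P$ after $l\ge0$ reflections, we call $g_lP$ an \emph{image vertex}. The set $\cQ$ of image vertices is finite and lies in $\{y_2\ge h_0\}$ for some $h_0>0$. We take $h_0=\infty$ if $\cQ$ is empty.

Cut $(0,L)$ at every $s$ for which either
\begin{itemize}
\item $x(s)$ is collinear with two distinct points of $\cQ$, or
\item $Q-x(s)$ is parallel to $g'd$ for some $Q\in\cQ$ and $g\in\cR$.
\end{itemize}
Subdivide further so that all the intervals have length at most $h_0/4$. The intervals are independent of $k$, and their number is bounded independently of $d$.

Fix one of them, $I=(\alpha,\beta)$. Label $\cQ=\{Q_1,\dots,Q_J\}$ so that the polar angles $\theta_m(a)$ of $Q_m-x(a)$ increase with $m$. This order is the same for all $a\in I$. Put $Q_0=(L,0)$, $Q_{J+1}=(0,0)$, $\theta_0=0$ and $\theta_{J+1}=\pi$. The phases of our method are
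\[
r_m(s):=|x(s)-Q_m|,\qquad m=0,\dots,J+1.
\]
For $0\le m\le J$, let $W_m(a)$ be the open sector with apex $x(a)$ and angles between $\theta_m(a)$ and $\theta_{m+1}(a)$. Let $\cW_m:=\bigcup_{a\in I}W_m(a)$.

The trajectories starting at $x(a)$, $a\in I$, with direction in $(\theta_m(a),\theta_{m+1}(a))$ form a connected family, and none meets a vertex. The itinerary of a vertex-free trajectory is locally constant, so they all have the same itinerary. Let $g_0,\dots,g_q$ be its unfolding maps. Each unfolded trajectory crosses each of the $q$ unfolded mirror lines exactly once. Hence a point $y\in\cW_m$ lies on the $l$th leg, where $l=l(y)$ is the number of these lines that separate $y$ from $x(I)$. In particular $l(y)$ does not depend on $a$. Define
\[
E_m(y):=g_{l(y)}^{-1}y,\qquad u_m(y):=(-1)^{l(y)}u(E_my),\qquad y\in\cW_m .
\]
The map $E_m$ is continuous and piecewise isometric. By odd reflection, $(\Delta+k^2)u_m=\mu_m[\phi|_\gamma]$ in $\cW_m$, where for $\varphi\in L^1(\gamma)$ the measure $\mu_m[\varphi]$ is given by
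\[
\int\psi\,d\mu_m[\varphi]:=\sum_{l=0}^q(-1)^l\int_{\{z\in\gamma:\ g_lz\in\cW_m,\ l(g_lz)=l\}}\psi(g_lz)\varphi(z)\,ds(z).
\]
Its total variation is $\lesssim\|\varphi\|_{L^1(\gamma)}$. We abbreviate $\mu_m[\phi|_\gamma]$ to $\mu_m$. Outside a bounded set, $u_m$ is the sum of an outgoing solution and the plane wave $u_m^i:=(-1)^qu^i\circ g_q^{-1}$, whose direction is $d_m:=g_q'd$.

For $1\le m\le J$ define the \emph{slits} and the wedges they sweep out:
\[
\Sigma_m(a):=\{Q_m+t(Q_m-x(a)):t>0\},\qquad Z_m(a,b):=\bigcup_{a<a'<b}\Sigma_m(a').
\]
A point of $\Sigma_m(a)$ lies in $W_m(a')$ for $a'$ slightly less than $a$, and in $W_{m-1}(a')$ for $a'$ slightly greater. So both $u_{m-1}$ and $u_m$ are defined on $Z_m(\alpha,\beta)$. Call $a\in I$ \emph{admissible} if the line through $x(a)$ and $Q_m$ meets $g(\partial D)$ in a set of length zero, for all $1\le m\le J$ and $g\in\cR$. All but countably many $a$ are admissible.

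Let $G(x,y)$ be the Dirichlet Green's function of the upper half-plane, and let
\[
K(s,y):=\partial_{x_2}G(x(s),y)=\frac{ik}2H_1^{(1)}(kR)\frac{y_2}R,\qquad R:=\sqrt{(s-y_1)^2+y_2^2}.
\]
With $\nu$ the normal to $\Sigma_m(a)$ pointing into $W_m(a)$, set
\begin{align*}
T_m^a(s)&:=\int_{\Sigma_m(a)}\big[K\,\partial_\nu(u_{m-1}-u_m)-(u_{m-1}-u_m)\,\partial_\nu K\big]\,ds(y),\\
T_0(s)&:=\frac{ik}2\int_0^\infty\frac{H_1^{(1)}(k(L-s+t))}{L-s+t}\,u_0(L+t,0)\,dt,\\
T_{J+1}(s)&:=\frac{ik}2\int_0^\infty\frac{H_1^{(1)}(k(s+t))}{s+t}\,u_J(-t,0)\,dt.
\end{align*}
The first integral is improper. Its convergence is checked in the proof of Lemma~\ref{le:slit}.

\begin{lemma}\label{le:rep}
For admissible $a<b$ and all $s\in I$,
\begin{gather}
\phi(x(s))=\Psi(x(s))+T_0(s)+T_{J+1}(s)+\sum_{m=1}^JT_m^a(s)-\sum_{m=0}^J\int_{W_m(a)}K(s,\cdot)\,d\mu_m,\label{eq:rep}\\
T_m^b(s)-T_m^a(s)=\int_{Z_m(a,b)}K(s,\cdot)\,d(\mu_{m-1}-\mu_m).\label{eq:rotate}
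\end{gather}
\end{lemma}

\begin{proof}
Let $\tilde u$ equal $u_m$ on $W_m(a)$. Since $Q_m$ is the only image vertex in its direction, the trajectory from $x(a)$ towards $Q_m$ meets no vertex before time $r_m(a)$. Up to any earlier time, its neighbours on both sides share its itinerary. Thus $E_{m-1}$ and $E_m$, and likewise $u_{m-1}$ and $u_m$, fit together along the open segment from $x(a)$ to $Q_m$. So $\tilde u$ satisfies the Helmholtz equation, with the sources $\mu_m|_{W_m(a)}$, in the upper half-plane cut along the slits. Just above $\Gamma_j$ it equals $u$.

Apply Green's second identity to $\tilde u$ and $G(x,\cdot)$ in the part of this slit domain inside a large circle about $x(a)$. To justify this, work on the cells on which $E_m$ is an isometry, and write $u=u_*-\int_\gamma\Phi(\cdot,z)\phi(z)\,ds(z)$. The function $u_*$ is smooth up to $\Gamma$ except at the vertices, where Lemma~\ref{le:basic}(i) applies. For the second term, apply the identity to each point source and integrate over $\gamma$, using admissibility and Lemma~\ref{le:basic}(ii). Sources on $y_2=0$ contribute nothing, because $G$ vanishes there.

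Now differentiate in $x_2$ at $x=x(s)$, which replaces $G$ by $K$. The line $y_2=0$ gives $T_0+T_{J+1}$, the slits give the $T_m^a$, and the sources give the last sum in \eqref{eq:rep}.

It remains to let the radius of the circle tend to infinity. The outgoing part of $u_m$ contributes $o(1)$. For the plane wave $u^i_m$, insert the far-field expansion of $K$ and use stationary phase. The stationary directions are $\pm d_m$, and the leading amplitude vanishes at $d_m$. The direction $-d_m$ contributes $2\partial_nu_m^i(x(s))$ if it lies in the open sector. It is never the direction of a slit, by the choice of $I$. If it is horizontal it contributes nothing, because the far field of $K$ vanishes there. Finally, $-d_m$ lies in the sector exactly when the corresponding trajectory, reversed, is an incident ray. The arcs therefore sum to $\Psi$.

For \eqref{eq:rotate}, apply the same identity to $u_{m-1}-u_m$ and $K(s,\cdot)$ in $Z_m(a,b)$. Neither $-d_{m-1}$ nor $-d_m$ is a direction of the closed wedge, so the arc contributes $o(1)$.
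\end{proof}

The terms $T^a_m$ are not yet of HNA form, because rotating a slit makes it cross images of $\gamma$. We correct for this with the Cauchy integral
\[
\cC H(s):=\frac1{2\pi i}\int_I\frac{H(t)}{t-s}\,dt .
\]
Its boundary values $\cC_\pm H$ from above and below satisfy $\cC_+H-\cC_-H=H$, and $\cC_\pm$ have norm at most one on $L^2(I)$.

\begin{definition}[Interaction operator]
For $\varphi\in L^1(\gamma)$ and $s\in I$, put
\begin{gather*}
H_m[\varphi](s):=e^{-ikr_m(s)}\int_{Z_m(\alpha,\beta)}K(s,\cdot)\,d(\mu_{m-1}[\varphi]-\mu_m[\varphi]),\\
\cG\varphi(x(s)):=-\lim_{a\downarrow\alpha}\sum_{m=0}^J\int_{W_m(a)}K(s,\cdot)\,d\mu_m[\varphi]+\sum_{m=1}^Je^{ikr_m(s)}\,\cC_-H_m[\varphi](s).
\end{gather*}
Doing this on each interval of each side defines $\cG\varphi$ on $\Gamma$.
\end{definition}

\begin{lemma}\label{le:G}
The limit exists, and $\|\cG\varphi\|_{L^2(\Gamma)}\lesssim k^{1/2}\rho^{-1}\|\varphi\|_{L^1(\gamma)}$.
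\end{lemma}

\begin{proof}
The maps $E_m|_{W_m(a)}$ fit together to a $1$-Lipschitz map on the strip $0<y_2<h_0$, which is the identity just above $\Gamma_j$. A point of the strip that is mapped to $\gamma$ is thus at distance at least $\rho$ from $\Gamma_j$. The wedges $Z_m$ lie above the strip. Hence $R\ge\min\{\rho,h_0\}$ in all the integrals, and $|K|\lesssim k^{1/2}\rho^{-1}$ by \eqref{eq:hankel}. For fixed $y$, the set of $a$ with $y\in W_m(a)$ is an interval, being defined by affine inequalities. The limit therefore exists by dominated convergence.
\end{proof}

If $\Omega$ is convex then $J=0$, and $\cG$ is the interaction operator of Gibbs et al.\ (2019).

\subsection{Estimates of the solution outside a non-trapping polygon}

Write $\|w\|_{H^1_k}^2:=\|\nabla w\|_{L^2}^2+k^2\|w\|_{L^2}^2$. The next theorem is proved in the appendix.

\begin{theorem}[Resolvent estimate]\label{th:res}
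Let $\Omega$ be a non-trapping polygon and $\overline\Omega\subset B_R$. Let $w\in H^1_{\rm loc}(\overline{D_\Omega})$ be outgoing, with $w=0$ on $\Gamma$ and $(\Delta+k^2)w=F$, where $F\in L^2$ is supported in $B_R$. Then
\[
\|w\|_{H^1_k(D_\Omega\cap B_R)}\le C(\Omega,R,k_0)\|F\|_{L^2},\qquad k\ge k_0.
\]
\end{theorem}

We combine it with a result of Chandler-Wilde et al.\ (2020, \S\S4 and 6). Suppose that this estimate holds outside a Lipschitz obstacle, for every such $R$, with an extra factor $\Theta(k)\ge1$ on the right. Then, for $k\ge k_0$,
\begin{equation}\label{eq:recipe}
\|\partial_nw\|_{L^2(\partial D)}\le C\,\Theta(k)\|F\|_{L^2},\qquad \|\cA^{-1}\|\le Ck^{1/2}\Theta(k).
\end{equation}
When $\omega$ is empty we may thus take $\Theta=1$.

\begin{proposition}[Error of geometrical optics]\label{pr:GO}
If $\omega$ is empty, then $\|\phi-\Psi\|_{L^2(\Gamma)}\lesssim k^{3/4}$.
\end{proposition}

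\begin{proof}
By \eqref{eq:recipe} we may assume that $k$ is large. Label incident rays by $b=x\cdot d^\perp$. If a ray meets a vertex, then $b=gP\cdot d^\perp$ for some $g\in\cR$ and some vertex $P$. So there are boundedly many such exceptional values. With $h=k^{-1/2}$, choose a smooth $\zeta(b)\in[0,1]$ that vanishes within $h$ of these values, equals $1$ beyond distance $2h$, and satisfies $|\zeta^{(j)}|\lesssim h^{-j}$ for $j=1,2$.

Between consecutive exceptional values the itinerary is constant. On the region swept out by the $l$th legs of these rays, consider the function
\[
(-1)^l\,\zeta(g_lx\cdot d^\perp)\,u^i(g_lx),
\]
extended by zero. Let $u_h$ be the sum of these boundedly many functions. It is smooth in $\overline{D_\Omega}$. It vanishes on $\Gamma$, where consecutive legs cancel. Applying $\Delta+k^2$ to a term replaces $\zeta$ by $\zeta''$, so
\[
\|(\Delta+k^2)u_h\|_{L^2(D_\Omega\cap B_{4R_0})}\lesssim h^{-3/2}=k^{3/4}.
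\]
For legs of direction $d'$ meeting a side, $|db|=|d'\cdot n|\,ds$. Hence
\begin{equation}\label{eq:uh}
\|\partial_nu_h-\Psi\|_{L^2(\Gamma)}\lesssim k\|1-\zeta\|_{L^2(\R)}+h^{-1}\lesssim k^{3/4}.
\end{equation}

Let $\chi$ be a cutoff equal to $1$ on $B_{3R_0}$ and supported in $B_{4R_0}$. The function $w:=u^s-\chi(u_h-u^i)$ is outgoing and equals $u-u_h$ near $\Gamma$. On the support of $\nabla\chi$, the difference $u_h-u^i$ is the sum of $(\zeta-1)u^i$ and boundedly many departing beams, namely the last legs and the shadow. In suitably rotated coordinates each beam has the form $B(y_2)e^{iky_1}$, where $|y_2|\le R_0$, $y_1\ge2R_0$, $|B|\le1$ and $|B'|\lesssim k^{1/2}$. Therefore
\[
(\Delta+k^2)w=F_1+F_2,\qquad \|F_2\|_{L^2}\lesssim k^{3/4},
\]
where $F_1$ is the sum over the beams of $-2ik\,(\partial_{y_1}\chi)B(y_2)e^{iky_1}$.

Put $w_1(x):=-\int\Phi(x,y)F_1(y)\,dy$. For $|x|\le3R_0/2$, the phase $|x-y|+y_1$ has $y_1$-derivative at least $1$. Repeated integration by parts in $y_1$ gives $\|w_1\|_{C^1(B_{3R_0/2})}\lesssim k^{-1}$. Let $\chi_0$ be a cutoff equal to $1$ on $B_{R_0}$ and supported in $B_{3R_0/2}$. Then $w-(1-\chi_0)w_1$ is outgoing, vanishes on $\Gamma$, and has a source of norm $\lesssim k^{3/4}$. By Theorem~\ref{th:res} and \eqref{eq:recipe}, $\|\partial_n(u-u_h)\|_{L^2(\Gamma)}\lesssim k^{3/4}$. Now use \eqref{eq:uh}.
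\end{proof}

\subsection{Analyticity and bounds for the envelope functions}

We return to general $\omega$ and continue $K$ and $r_m$ analytically to the rhombus
\[
\Diamond_I:=\{s\in\mathbb C:|\im s|<\min(\re s-\alpha,\ \beta-\re s)\}.
\]
The key observation is that a slit based to the left of $s$ controls the lower half of the rhombus, while one based to the right controls the upper half.

\begin{lemma}\label{le:slit}
Let $a$ be admissible and $1\le m\le J$. Then $T_m^a$ is analytic in $\Diamond_I$. If $s\in\Diamond_I$ and $z:=s-a$ satisfies $|\im z|\le|\re z|$ and $\re z\,\im z\le0$, then
\[
|e^{-ikr_m(s)}T_m^a(s)|\lesssim k^2\cM(u).
\]
\end{lemma}

\begin{proof}
Parametrise the slit by $y=x(a)+te$, where $e=(\cos\vartheta,\sin\vartheta)$ and $t>r_m(a)\ge h_0$. Then $|z|\le t/4$, and
\[
R^2=(t-z\cos\vartheta)^2+z^2\sin^2\vartheta,\qquad \partial_tR=(1+\xi^2)^{-1/2},
\]
where
\[
\xi:=\frac{z\sin\vartheta}{t-z\cos\vartheta}=\sin\vartheta\,\frac{tz-|z|^2\cos\vartheta}{|t-z\cos\vartheta|^2},\qquad |\xi|\le\frac13.
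\]
The hypothesis gives $|z|^2\le t|\re z|$, so $\xi$ lies in the same closed quadrant as $z$. Thus $\im\xi^2\le0$ and $\im\partial_tR\ge0$. Since $R=r_m(s)$ at $t=r_m(a)$, we obtain
\begin{equation}\label{eq:phase}
|e^{ik(R-r_m(s))}|\le1\quad\text{on }\Sigma_m(a).
\end{equation}
We also have $3t/4\le|R|\le5t/4$, $|\arg R|\le\pi/4$, $|\partial_\nu R|\lesssim t^{-1}$ and $|\partial_tR-1|\lesssim t^{-2}$. Write $K=e^{ikR}\Lambda$. By \eqref{eq:hankel} and Cauchy's estimate, $|\Lambda|\lesssim k^{1/2}t^{-1/2}$ and $|\nabla_y\Lambda|\lesssim k^{1/2}t^{-3/2}$. So $\tilde K:=e^{-ikr_m(s)}K$ satisfies
\[
|\tilde K|\lesssim k^{1/2}t^{-1/2},\qquad |\partial_\nu\tilde K|+|\partial_t(e^{-ikt}\tilde K)|\lesssim k^{3/2}t^{-3/2}.
\]

The terms of $T_m^a$ containing $\partial_\nu K$ therefore contribute $\lesssim k^{3/2}\cM(u)$. For the other terms, split the slit into boundedly many pieces, on each of which $u_m$ (or $u_{m-1}$) equals $\pm(u^i+u^s)\circ g^{-1}$ with $g\in\cR$. By \eqref{eq:green}, admissibility and Lemma~\ref{le:basic}(ii), the normal derivative of $u^s\circ g^{-1}$ has $L^1$ norm $\lesssim k^{1/2}\cM(u)$ on the slit. It contributes $\lesssim k\cM(u)$.

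For the plane wave put $d'=g'd$ and $\lambda=k(1+e\cdot d')$, which is positive by the choice of $I$. The contribution has modulus
\[
k|\nu\cdot d'|\,\Big|\int_{t_1}^{t_2}(e^{-ikt}\tilde K)\,e^{i\lambda t}\,dt\Big|.
\]
Estimate the integral directly for $t<1/\lambda$, and by parts for $t>1/\lambda$. It is $\lesssim k^{3/2}\lambda^{-1/2}$. Since $|\nu\cdot d'|^2\le2\lambda/k$, the contribution is $\lesssim k^2$.

For arbitrary $s\in\Diamond_I$ the same estimates hold with \eqref{eq:phase} replaced by a bound $e^{Ck}$. The integrals thus converge uniformly in $s$, which proves analyticity.
\end{proof}

\begin{theorem}\label{th:env}
On each interval $I=(\alpha,\beta)$,
\begin{equation}\label{eq:ansatz}
\phi(x(s))=\Psi(x(s))+\cG[\phi|_\gamma](x(s))+\sum_{m=0}^{J+1}v_m(s)e^{ikr_m(s)},
\end{equation}
where the envelopes $v_m$ are analytic in $\Diamond_I$ and satisfy there
\begin{equation}\label{eq:envbound}
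|v_m(s)|\lesssim(k^2+\rho^{-1})\,\cM(u)\,\dist(s,\{\alpha,\beta\})^{-\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Put $v_{J+1}:=e^{-iks}T_{J+1}$, which is analytic for $\re s>0$. The map $E_J$ is $1$-Lipschitz on $W_J(a)$, and its continuous extension fixes the vertex $Q_{J+1}$. So Lemma~\ref{le:basic}(i) and \eqref{eq:hankel} give
\begin{align*}
|v_{J+1}(s)|&\lesssim\cM(u)\int_0^\infty\big[(|s|+t)^{-2}+k^{1/2}t^{-3/2}\big]\min\{1,(\kappa t)^{1-\delta}\}\,dt\\
&\lesssim\cM(u)\big(\kappa^{1-\delta}|s|^{-\delta}+k^{1/2}\kappa^{1/2}\big).
\end{align*}
This implies \eqref{eq:envbound}. The function $v_0:=e^{-ik(L-s)}T_0$ is treated in the same way.

Let $1\le m\le J$. By analytic continuation, \eqref{eq:rotate} holds throughout $\Diamond_I$. By dominated convergence, $T_m^a$ then has analytic limits $T_m^-$ as $a\downarrow\alpha$ and $T_m^+$ as $a\uparrow\beta$, through admissible values. With $H:=H_m[\phi|_\gamma]$,
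\[
e^{-ikr_m}(T_m^+-T_m^-)=H\quad\text{on }I.
\]
Lemma~\ref{le:slit} gives $|e^{-ikr_m}T_m^\pm|\lesssim k^2\cM(u)$ in $\Diamond_I\cap\{\pm\im s\ge0\}$. Define
\[
v_m:=e^{-ikr_m}T_m^\pm-\cC H\quad\text{in }\Diamond_I\cap\{\pm\im s>0\}.
\]
Since $Z_m\subset\{y_2\ge h_0\}$, the function $H$ is smooth, with $\|H\|_{C^1(\overline I)}\lesssim k^{3/2}\cM(u)$. The two boundary values of $v_m$ on $I$ are continuous and differ by $H-H=0$. Hence $v_m$ is analytic in all of $\Diamond_I$. Subtracting $H(\re s)$ in the Cauchy integral shows that
\[
|\cC H(s)|\lesssim\|H\|_{C^1}\big(1+|\log\dist(s,\{\alpha,\beta\})|\big),
\]
so \eqref{eq:envbound} holds. Finally, $T_m^-=e^{ikr_m}(v_m+\cC_-H)$ on $I$. Letting $a\downarrow\alpha$ in \eqref{eq:rep} gives \eqref{eq:ansatz}.
\end{proof}

\section{$hp$ approximation space}\label{s:space}

\subsection{HNA approximation on $\Gamma$}

Fix $\sigma\in(0,1/2)$ and let $p\ge1$. Divide each interval $I=(\alpha,\beta)$ into $2p+1$ elements at the points $\alpha+\sigma^i|I|$ and $\beta-\sigma^i|I|$, $1\le i\le p$. Let $V_p^\Gamma$ consist of the functions that on each $I$ have the form $\sum_{m=0}^{J+1}P_m(s)e^{ikr_m(s)}$, where the $P_m$ are piecewise polynomials of degree at most $p$ on this mesh. Then
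\[
\dim V_p^\Gamma\lesssim p^2 .
\]
The meshes and phases depend on neither $k$ nor $\omega$. Put $v_\Gamma:=\phi|_\Gamma-\Psi-\cG[\phi|_\gamma]$.

\begin{theorem}\label{th:best}
There is a $\tau>0$, depending only on $\delta$ and $\sigma$, such that
\[
\inf_{w\in V_p^\Gamma}\|v_\Gamma-w\|_{L^2(\Gamma)}\lesssim(k^2+\rho^{-1})\,\cM(u)\,e^{-\tau p}.
\]
\end{theorem}

\begin{proof}
Write $B=(k^2+\rho^{-1})\cM(u)$ and approximate each $v_m$ separately. On the two end elements use zero. By \eqref{eq:envbound} the error there is $\lesssim B\sigma^{p(1/2-\delta)}$.

Any other element $e$ is at distance $\gtrsim|e|$ from $\{\alpha,\beta\}$. It therefore has a Bernstein ellipse, with parameter $\varrho>1$ depending only on $\sigma$, that lies in $\Diamond_I$ at distance $\gtrsim|e|$ from $\{\alpha,\beta\}$. Truncating the Chebyshev series gives an $L^2(e)$ error $\lesssim B|e|^{1/2-\delta}\varrho^{-p}$. The mesh is geometric, so $\sum_e|e|^{1-2\delta}\lesssim1$.
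\end{proof}

\subsection{Combined approximation space on $\Gamma\cup\gamma$}

Let $V^\gamma$ be any finite-dimensional subspace of $L^2(\gamma)$, for example a standard $hp$ space, and write
\[
\mathcal E_\gamma:=\inf_{w\in V^\gamma}\|\phi-w\|_{L^2(\gamma)}.
\]
Extend $\Psi$ by zero to $\gamma$. We seek $\phi$ in $\Psi+V_N$, where
\[
V_N:=\{(w_\Gamma+\cG w_\gamma,\ w_\gamma):w_\Gamma\in V_p^\Gamma,\ w_\gamma\in V^\gamma\}\subset L^2(\Gamma)\times L^2(\gamma)
\]
has dimension $N=\dim V_p^\Gamma+\dim V^\gamma$.

\section{Least-squares Galerkin method}\label{s:method}

Norms in this section are those of $L^2(\partial D)$. The discrete problem is to find $\phi_N\in\Psi+V_N$ such that
\begin{equation}\label{eq:LS}
(\cA\phi_N,\cA w)=(f,\cA w)\qquad\text{for all }w\in V_N.
\end{equation}

\begin{theorem}\label{th:main}
Let $\Omega$ be a non-trapping polygon and let $\omega$ be as in \S\ref{s:problem}. For every $k\ge k_0$, $p\ge1$ and $V^\gamma$, problem \eqref{eq:LS} has a unique solution, and
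\begin{equation}\label{eq:main1}
\|\phi-\phi_N\|\lesssim\|\cA\|\,\|\cA^{-1}\|\Big[(k^2+\rho^{-1})\cM(u)e^{-\tau p}+\big(1+k^{1/2}\rho^{-1}|\gamma|^{1/2}\big)\mathcal E_\gamma\Big].
\end{equation}
In particular, with $C$ depending also on $\omega$,
\begin{equation}\label{eq:main2}
\frac{\|\phi-\phi_N\|}{\|\phi\|}\le C\|\cA^{-1}\|\Big[k^{5/2}e^{-\tau p}+k\,\frac{\mathcal E_\gamma}{\|\phi\|}\Big].
\end{equation}
\end{theorem}

\begin{proof}
Since $\cA$ is invertible, \eqref{eq:LS} defines the unique minimiser of $\|\cA(\phi-\psi)\|$ over $\psi\in\Psi+V_N$. Thus $\|\phi-\phi_N\|\le\|\cA^{-1}\|\,\|\cA\|\,\|\phi-\psi\|$ for every such $\psi$. Now
\[
\phi-\psi=\big(v_\Gamma-w_\Gamma+\cG(\phi|_\gamma-w_\gamma),\ \phi|_\gamma-w_\gamma\big),
\]
so \eqref{eq:main1} follows from Theorem~\ref{th:best} and Lemma~\ref{le:G}.

Next, $|f|=k|1-d\cdot n|$ and $\int_{\partial D}n\,ds=0$, so $\|f\|\ge k|\partial D|^{1/2}$. Hence $\|\phi\|\ge\|f\|/\|\cA\|\ge ck^{1/2}$. By \eqref{eq:green}, $\cM(u)\le C(1+\|\phi\|)\le C\|\phi\|$. Together with $\|\cA\|\le Ck^{1/2}$, this gives \eqref{eq:main2}.
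\end{proof}

\begin{remark}[Size of $\|\cA^{-1}\|$]
If $\Omega\cup\omega$ is a non-trapping polygon, then $\|\cA^{-1}\|\le Ck^{1/2}$. For the $(R_0,R_1)$ configurations of Chandler-Wilde et al.\ (2020), \eqref{eq:recipe} holds with $\Theta=k^2$. For every Lipschitz configuration, $\Theta$ grows at most algebraically once a set of wavenumbers of arbitrarily small measure is excluded (Lafontaine et al., 2021). In all these cases $O(\log^2k)$ DOFs on $\Gamma$ keep the first term of \eqref{eq:main2} below a given tolerance.
\end{remark}

If the whole scatterer is a non-trapping polygon, we take it as $\Omega$ and let $\omega$ be empty. We can then remove the logarithmic growth by a rescaling:
\[
\phi_N^*:=\Psi+\min\Big\{1,\ \frac{p\,k^{3/4}}{\|\phi_N-\Psi\|}\Big\}(\phi_N-\Psi).
\]
This step involves no unknown constant.

\begin{theorem}\label{th:uniform}
Let the scatterer be a non-trapping polygon. Then $N\lesssim p^2$ and, for all $k\ge k_0$, all $p\ge1$ and all directions $d$,
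\begin{equation}\label{eq:min}
\|\phi-\phi_N^*\|\lesssim\min\{k^4e^{-\tau p},\ p\,k^{3/4}\}.
\end{equation}
Consequently, for each $\eps\in(0,1/4]$ there is a $C_\eps$, independent of $k$, $p$ and $d$, such that
\[
k^{-1}\|\phi-\phi_N^*\|\le C_\eps\,k^{-1/4+\eps}e^{-\eps\tau p/4}.
\]
In particular \eqref{eq:headline} holds.
\end{theorem}

\begin{proof}
Proposition~\ref{pr:GO} gives $\|\phi-\Psi\|\le C_0k^{3/4}$, and so $\|\phi\|\lesssim k$. By Theorem~\ref{th:res} and \eqref{eq:recipe}, $\|\cA^{-1}\|\lesssim k^{1/2}$. Thus \eqref{eq:main2} yields $\|\phi-\phi_N\|\lesssim k^4e^{-\tau p}$.

The function $\phi_N^*$ is the projection of $\phi_N$ onto the closed ball with centre $\Psi$ and radius $pk^{3/4}$. Hence $\|\phi-\phi_N^*\|\le(C_0+p)k^{3/4}$. If $p\ge C_0$, the ball contains $\phi$, so the projection does not increase the error. If $p<C_0$, then $(C_0+p)k^{3/4}\lesssim k^4e^{-\tau p}$. This proves \eqref{eq:min}.

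For the last estimate, take the geometric mean of the two bounds in \eqref{eq:min}, with weight $4\eps/13$ on the first. The factor $p$ is absorbed because $4/13>1/4$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{th:uniform}, let $u_N$ be given by \eqref{eq:green} with $\phi_N^*$ in place of $\phi$. Then $\|u-u_N\|_{L^\infty(D)}\lesssim k^4e^{-\tau p}$. The far-field pattern obeys the same bound, uniformly in the observation angle.
\end{corollary}

\begin{proof}
The potential in \eqref{eq:green}, and the map $\varphi\mapsto-\int_\Gamma e^{-ik\hat x\cdot y}\varphi(y)\,ds(y)$, are bounded from $L^2$ to $L^\infty$ uniformly in $k$.
\end{proof}

\section{A trapping configuration}\label{s:trap}

One might hope that some finite set of phases works for every polygon. The following example rules this out, even on a single fixed element and with an arbitrary algebraic loss in $k$.

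\begin{proposition}
Let $\Omega$ be the union of the squares $(0,1)\times(-1,0)$ and $(0,1)\times(1,2)$, let $\omega$ be empty, and let $d=(1,-1)/\sqrt2$. Let $I\subset(0,1)$ be an open interval. There are no real functions $\psi_1,\dots,\psi_J\in C^\infty(I)$ and constants $C,A,\tau>0$ such that
\[
\inf_{\deg P_m\le p}\Big\|\phi(\cdot,0)-\sum_{m=1}^JP_me^{ik\psi_m}\Big\|_{L^2(I)}\le Ck^Ae^{-\tau p}\qquad\text{for all }k\ge k_0,\ p\ge1.
\]
\end{proposition}

\begin{proof}
Suppose that there are. After shrinking $I$ and merging phases that differ by a constant, we may assume that the $\psi_m$ are smooth on $\overline I$ and that $|\psi_m'-\psi_l'|\ge c>0$ for $m\ne l$. Take $p=\lceil\log^2k\rceil$, so that the error is $O(k^{-\infty})$. Integration by parts and Markov's inequality give
\[
|(P_me^{ik\psi_m},P_le^{ik\psi_l})|\le Cp^2k^{-1}\|P_m\|\,\|P_l\|,\qquad m\ne l.
\]
For this obstacle \eqref{eq:recipe} holds with $\Theta=k^2$ (Chandler-Wilde et al., 2020). So $\|\phi\|$, and hence each $\|P_m\|$, grows at most algebraically.

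Fix $s_0\in I$ and an integer $j\ge1$ such that $\xi_j:=s_0/\sqrt{s_0^2+4j^2}$ differs from every $\psi_m'(s_0)$. If $\chi$ is a cutoff supported close enough to $s_0$, repeated integration by parts gives
\begin{equation}\label{eq:decay}
\int\chi(s)e^{-ik\xi s}\phi(s,0)\,ds=O(k^{-\infty}),\quad\text{uniformly for $\xi$ near }\xi_j.
\end{equation}

Let $U(t,x)$ solve the Dirichlet wave equation in $D$ and equal $\delta(t-x\cdot d)$ for $t\ll0$. By limiting absorption, its Fourier transform in $t$ is $u$ for $k>0$. So \eqref{eq:decay} shows that the wavefront set of $\partial_nU$ over $s=s_0$ contains no point with codirection $dt-\xi_j\,ds$.

On the other hand, the half-line $\{-td:t>0\}$ misses $\overline\Omega$. By finite speed of propagation, $U$ agrees near $(t,x)=(0,0)$ with the solution for the wedge $\{x_1>0>x_2\}$. Away from shadow boundaries, that solution has a conormal singularity on the diffracted front $t=|x|$ (Keller \& Blank, 1951; Friedlander, 1958). Its coefficient is a nowhere vanishing multiple of $\sin(2\theta/3)$, where $\theta\in(0,3\pi/2)$ is the polar angle. Hence $U$ is singular on the ray from the origin in direction $(s_0,2j)$.

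Odd reflection extends $U$ to a solution of the wave equation on $0<x_1<1$ which is $2$-periodic in $x_2$. The singularity propagates along the ray to $(s_0,2j)$, where it crosses the line $x_2=2j$ transversally. As $U$ vanishes on this line, $\partial_nU$ must be singular at the corresponding hyperbolic point (H\"ormander, 1985, Chapters 23 and 24). That point has codirection $dt-\xi_j\,ds$, a contradiction.
\end{proof}

\section{Conclusions and further work}

The HNA approach, with exponential convergence and a complete error analysis, applies to every non-trapping sound-soft polygon. Further obstacles can be coupled to it without iteration, and in their absence the accuracy is uniform in the frequency.

Our estimates count DOFs and assume exact integration. We have not analysed quadrature or the conditioning of the basis, and we report no numerical experiments. The constants depend on the polygon, and the number of phases may be large. We do not give a wavenumber-explicit stability bound for the standard Galerkin equations, or new estimates for $\mathcal E_\gamma$. For trapping polygons, it remains open whether a number of phases growing slowly with $k$ is enough.

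\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Agmon, S. \& H\"ormander, L. (1976) Asymptotic properties of solutions of differential equations with simple characteristics. \emph{J. Analyse Math.} 30, 1--38.

Baskin, D. \& Wunsch, J. (2013) Resolvent estimates and local decay of waves on conic manifolds. \emph{J. Differential Geom.} 95, 183--214.

Burq, N. (2002) Semi-classical estimates for the resolvent in nontrapping geometries. \emph{Int. Math. Res. Not.} 2002, 221--241.

Burq, N. \& Zworski, M. (2005) Bouncing ball modes and quantum chaos. \emph{SIAM Rev.} 47, 43--49.

Chandler-Wilde, S. N., Graham, I. G., Langdon, S. \& Lindner, M. (2009) Condition number estimates for combined potential boundary integral operators in acoustic scattering. \emph{J. Integral Equations Appl.} 21, 229--279.

Chandler-Wilde, S. N., Graham, I. G., Langdon, S. \& Spence, E. A. (2012) Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering. \emph{Acta Numer.} 21, 89--305.

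Chandler-Wilde, S. N., Hewett, D. P., Langdon, S. \& Twigger, A. (2015) A high frequency boundary element method for scattering by a class of nonconvex obstacles. \emph{Numer. Math.} 129, 647--689.

Chandler-Wilde, S. N. \& Langdon, S. (2007) A Galerkin boundary element method for high frequency scattering by convex polygons. \emph{SIAM J. Numer. Anal.} 45, 610--640.

Chandler-Wilde, S. N., Spence, E. A., Gibbs, A. \& Smyshlyaev, V. P. (2020) High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis. \emph{SIAM J. Math. Anal.} 52, 845--893.

Ecevit, F. \& Reitich, F. (2009) Analysis of multiple scattering iterations for high-frequency scattering problems. I. \emph{Numer. Math.} 114, 271--354.

Friedlander, F. G. (1958) \emph{Sound Pulses}. Cambridge University Press.

Gibbs, A., Chandler-Wilde, S. N., Langdon, S. \& Moiola, A. (2019) A high frequency boundary element method for scattering by a class of multiple obstacles. arXiv:1903.04449.

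Hassell, A., Hillairet, L. \& Marzuola, J. (2009) Eigenfunction concentration for polygonal billiards. \emph{Comm. Partial Differential Equations} 34, 475--485.

Hewett, D. P. (2015) Shadow boundary effects in hybrid numerical-asymptotic methods for high-frequency scattering. \emph{European J. Appl. Math.} 26, 773--793.

Hewett, D. P., Langdon, S. \& Chandler-Wilde, S. N. (2015) A frequency-independent boundary element method for scattering by two-dimensional screens and apertures. \emph{IMA J. Numer. Anal.} 35, 1698--1728.

Hewett, D. P., Langdon, S. \& Melenk, J. M. (2013) A high frequency $hp$ boundary element method for scattering by convex polygons. \emph{SIAM J. Numer. Anal.} 51, 629--653.

H\"ormander, L. (1985) \emph{The Analysis of Linear Partial Differential Operators III}. Springer.

Keller, J. B. \& Blank, A. (1951) Diffraction and reflection of pulses by wedges and corners. \emph{Comm. Pure Appl. Math.} 4, 75--94.

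Lafontaine, D., Spence, E. A. \& Wunsch, J. (2021) For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.} 74, 2025--2063.

Rubinowicz, A. (1917) Die Beugungswelle in der Kirchhoffschen Theorie der Beugungserscheinungen. \emph{Ann. Phys.} 53, 257--278.

Watson, G. N. (1944) \emph{A Treatise on the Theory of Bessel Functions}, 2nd edn. Cambridge University Press.

Zworski, M. (2012) \emph{Semiclassical Analysis}. American Mathematical Society.

\endgroup

\appendix
\section{The non-trapping resolvent estimate}

The difficulty in Theorem~\ref{th:res} is to exclude concentration on trajectories that join two vertices. We do this one side of the trajectory at a time, using a lemma that requires no boundary condition. In the lemma, points of the plane are $(x,y)$, with dual variables $\zeta=(\xi,\eta)$, and $\Pi_T$ is the Fourier multiplier in $x$ with symbol $\mathbf 1_{|\xi|\le k+T}$. Unmarked norms are $L^2$ norms, and limits are taken along a sequence $k\to\infty$.

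\begin{lemma}\label{le:half}
Let $V=V_k\in H^1(\{y>0\})$ be supported in a fixed bounded set. Suppose that $\|V\|=O(1)$ and that $F:=(\Delta+k^2)V$ satisfies $\|F\|_{L^2(y>0)}=o(k)$. Then $\|\Pi_TV\|\to0$ for each fixed $T>0$.
\end{lemma}

\begin{proof}
Extend $V$ and $F$ evenly in $y$. Then $(\Delta+k^2)V-F$ is an element of $H^{-1}(\R^2)$ with compact support in $\{y=0\}$, so it has the form $a(x)\otimes\delta(y)$. Thus
\[
(k^2-|\zeta|^2)\hat V(\zeta)=\hat F(\zeta)+\hat a(\xi).
\]
For $|\xi|<k$ put $\sigma=\sqrt{k^2-\xi^2}$. Setting $\eta=\sigma$ gives $\hat a(\xi)=-\hat F(\xi,\sigma)$.

For $g$ supported in a fixed ball, the trace inequality $\int_{|\zeta|=r}|\hat g|^2\,ds\le C\|g\|^2$ holds uniformly in $r$ (Agmon \& H\"ormander, 1976). On the circle $|\zeta|=k$ we have $ds=k\,d\xi/\sigma$, so
\[
\int_{-k}^k|\hat a(\xi)|^2\,\frac{d\xi}\sigma\le\frac Ck\|F\|^2=o(k).
\]
Fix $\eps>0$. By the trace inequality, the annulus $|k^2-|\zeta|^2|\le\eps k$ contributes at most $C\eps$ to $\|\hat V\|^2$. Outside it,
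\[
\int_{|\sigma^2-\eta^2|>\eps k}\frac{d\eta}{(\sigma^2-\eta^2)^2}\le\int_\R\min\Big\{\frac1{(\eps k)^2},\ \frac1{\sigma^2(\sigma-|\eta|)^2}\Big\}\,d\eta\le\frac8{\sigma\eps k}.
\]
It follows that
\[
\int_{|\xi|<k}|\hat V|^2\,d\zeta\le C\eps+\frac{C\|F\|^2}{(\eps k)^2}+\frac{o(k)}{\eps k}.
\]
As $\eps$ is arbitrary, the left side tends to zero.

The functions $t\mapsto\int|\hat V(\pm(k+t),\eta)|^2\,d\eta$ extend to entire functions bounded by $Ce^{C|\im t|}$, because the supports are bounded. They form a normal family. Every limit function vanishes for $t<0$, and hence identically. So their integrals over $(0,T)$ also tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:res}]
The cut-off resolvent is bounded on compact subsets of $k>0$. For a cutoff $\chi$, integration by parts gives
\begin{equation}\label{eq:cacc}
\|\nabla(\chi w)\|^2-k^2\|\chi w\|^2=\|w\nabla\chi\|^2-\re(\chi F,\chi w).
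\end{equation}
It therefore suffices to rule out a sequence $k\to\infty$ along which
\[
\|w\|_{L^2(D_\Omega\cap B_{R+1})}=1,\qquad \|F\|=o(k).
\]
We pass to subsequences without comment.

\emph{Step 1: $w\to0$ in $L^2_{\rm loc}(\{|x|>R\})$.}
For $r>R$ write $w=\sum_lc_lH_l^{(1)}(kr)e^{il\theta}$. Green's identity gives $4\sum|c_l|^2=\im(F,w)=o(k)$. Fix $R_1\in(R,R+1)$. We use two facts from Watson (1944, \S13.74): $|H_l^{(1)}|$ is decreasing, and $|H_l^{(1)}(z)|^2\le\frac2\pi(z^2-l^2)^{-1/2}$ for $z>|l|$.

By the second fact, the sum of the modes with $|l|\le kR_1$ tends to zero locally in $r>R_1$. To the sum of the other modes apply \eqref{eq:cacc}, with $\chi$ radial and compactly supported in $R<r<R_1$. There $l^2/r^2-k^2\ge ck^2$, so this sum is $O(1/k)$ in $L^2$ on an annulus. By the first fact it is also small further out. Since $R_1$ is arbitrary, the claim follows. By \eqref{eq:cacc} it holds for $k^{-1}\nabla w$ as well.

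\emph{Step 2: the defect measure.}
Glue two copies of $\overline{D_\Omega}$ along $\Gamma$ and remove the vertices. The result is a flat surface $X$ whose geodesics project to trajectories. The odd extension of $w$ satisfies $(k^{-2}\Delta+1)w=o(k^{-1})$ in $L^2(X)$. It therefore has a finite semiclassical defect measure $\mu$, which is supported on the unit cosphere bundle and is invariant under the geodesic flow wherever that is defined (Zworski, 2012, Chapter 5). Since $k^{-1}\nabla w$ is locally bounded in $L^2$, the projection of $\mu$ to $X$ is the weak limit of $|w|^2dx$.

By Step 1, $\mu$ vanishes over $|x|>R$. A geodesic that does not end at a vertex in both directions reaches this region. Hence $\mu$ is supported on the \emph{diagonals}, the geodesics joining two vertices. Each diagonal unfolds to a segment from a vertex $P$ to a point $gP'$, with $P'$ a vertex and $g\in\cR$. So there are finitely many.

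\emph{Step 3: no mass collects at a vertex.}
Put the vertex at the origin and let $v=\chi(|x|/\eps)w$, where $\chi=1$ on $[0,1]$ and $\chi=0$ beyond $2$. Then $v$ lies in $H_0^1$ of an infinite sector, as does $v_t(x):=v(tx)$. In two dimensions $\re(\Delta v,v_t)=-\re(\nabla v,\nabla v_t)$ is unchanged by $t\mapsto1/t$. Differentiating at $t=1$ gives the Rellich identity $\re(\Delta v,x\cdot\nabla v)=0$. Also $\re(v,x\cdot\nabla v)=-\|v\|^2$. Hence
\[
k^2\|v\|^2\le\|(\Delta+k^2)v\|\,\|x\cdot\nabla v\|.
\]
For large $k$ the last factor is at most $C\eps k$. The other is at most $C\eps^{-1}\|\nabla w\|_{L^2(\eps<|x|<2\eps)}+o(k)$. By \eqref{eq:cacc},
\begin{equation}\label{eq:vertex}
\limsup_{k\to\infty}\|w\|^2_{L^2(|x|<\eps)}\le C\mu(\{\eps/2\le|x|\le3\eps\})^{1/2}.
\end{equation}
The right side tends to zero with $\eps$, because $\mu$ is finite.

\emph{Step 4: a half-strip along a diagonal.}
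Take Cartesian coordinates $(x,y)$ centred at an interior point of a diagonal, with the diagonal along $y=0$. If the geodesic through $(0,y)$ parallel to the diagonal meets a vertex, then $y$ is the ordinate of an unfolded vertex. There are finitely many of these. So for some $\eps_0>0$ the geodesics with $0<|y|<\eps_0$ are all complete.

Those with $y>0$ have a common itinerary and define a local isometry $E:\R\times(0,\eps_0)\to X$ of bounded multiplicity. As $y\downarrow0$, it tends to a vertex at finitely many points $(x_i,0)$. Near every other point of the line $y=0$ it extends across the line as a local isometry. For $|x|\ge L$, with $L$ large, its image lies outside $B_{R+1}$.

Let $W=w\circ E$ and $\chi(x,y)=\chi_1(x)\chi_2(y)$. Here $\chi_1\in C_c^\infty(\R)$ equals $1$ on $[-L,L]$, and $\chi_2\in C_c^\infty(-\eps_0,\eps_0)$ equals $1$ near $0$. The defect measure of $W$ in the open strip is carried by the diagonals that cross it. Their directions form a finite set, and none is horizontal, because the horizontal geodesics are complete. Choose $m$, the Fourier transform of a function in $C_c^\infty(\R)$, such that $m(\pm1)=1$ and $m$ vanishes at the first component of each of these directions. We choose the same $m$ for the strip on the side $y<0$. Put
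\[
V:=m(D_x/k)(\chi W)\qquad\text{in }y>0.
\]
The multiplier is a convolution in $x$ over a length $O(1/k)$. It is uniformly bounded on $L^2$ and commutes with $\Delta$. We have
\[
(\Delta+k^2)V=m(D_x/k)\big[\chi\,F\circ E+W\Delta\chi+2\chi_1'\chi_2\,\partial_xW+2\chi_1\chi_2'\,\partial_yW\big].
\]
The first two terms are $o(k)$, and so is the third, by Step 1. The fourth is supported in a compact subset of the open strip. After applying the multiplier, its squared norm divided by $k^2$ tends to $4\int|m(\xi)\chi_1\chi_2'\,\eta|^2\,d(E^*\mu)=0$. Lemma~\ref{le:half} now gives $\|\Pi_TV\|\to0$ for each $T$.

\emph{Step 5: the remaining frequencies.}
Given $\eps>0$, write $\chi=\chi_a+\chi_b$ on $y>0$. Here $|\chi_a|\le1$, and $\chi_a$ is supported so near the points $(x_i,0)$ that $\limsup\|\chi_aW\|\le\eps$, which is possible by \eqref{eq:vertex}. The function $\chi_b$ is smooth, with compact support in the open set to which $E$ extends.

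Then $\chi_bW$ is defined on $\R^2$, and $\|(\Delta+k^2)(\chi_bW)\|\le C_\eps k$. Where $|\xi|>k+T$ we have $|\zeta|^2-k^2\ge2kT$. So $\|(1-\Pi_T)(\chi_bW)\|\le C_\eps/T$. Multipliers in $x$ commute with restriction to $y>0$, and therefore
\[
\limsup\|V\|\le C\eps+C_\eps/T .
\]
Letting $T\to\infty$ and then $\eps\to0$ shows that $\|V\|\to0$.

The same argument applies on the side $y<0$. Thus $m(D_x/k)w\to0$ in $L^2$ near the chosen point, and $|m(\xi)|^2\mu=0$ there. Since $m(\pm1)=1$, the measure $\mu$ vanishes near the two directions of the diagonal at that point. The diagonal and the point were arbitrary, so $\mu=0$. With \eqref{eq:vertex}, this gives $w\to0$ in $L^2(D_\Omega\cap B_{R+1})$, contradicting the normalisation.
\end{proof}

\end{document}
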